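\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}
\def\A{{\mathbb A}}\def\E{{\mathbb E}}
\def\G{{\mathcal G}}\def\B{{\mathcal B}}\def\T{{\mathcal T}}
\def\Vol{{\rm Vol}}\def\dist{{\rm dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof:}}{$\Box$\vspace{2ex}}

\title{A random elliptic surface has many fibres\\ of Selmer rank 0 and many of Selmer rank 1}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Fix positive integers $a$ and $b$. A pair $F=(A,B)$ of polynomials in $\Z[t]$, of degrees $a$ and $b$ and with $4A^3+27B^2\neq0$, defines an elliptic surface
$$X_F:\ y^2=x^3+A(t)x+B(t)$$
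of {\it degree} $(a,b)$. We order these surfaces by the {\it height} $H(F):=\max\{\|A\|^{1/2},\|B\|^{1/3}\}$, where $\|\cdot\|$ is the largest absolute value of a coefficient (compare \cite{Co}). A {\it fibre} will always mean a smooth fibre over some $t\in\Q$. The {\it Selmer rank} $r(E)$ of an elliptic curve $E/\Q$ is the corank of its $2^\infty$-Selmer group. It bounds the rank of $E(\Q)$ from above, with equality when the $2$-primary part of the Tate--Shafarevich group is finite.

Bhargava and Shankar \cite{BS2,BS3,BS4,BS5} determined the average size of the $n$-Selmer group of all elliptic curves for $n\leq5$. They deduced that a positive proportion of curves have rank $0$, and Bhargava and Skinner \cite{BSk} obtained the same for rank $1$. One expects both ranks to occur also among the fibres of a typical elliptic surface. Applied to the fibre $t=0$, the results just cited give each rank on a positive proportion of surfaces. Our aim is to reach density one:

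\begin{theorem}\label{main}
Let $d$ and $N$ be positive integers. When the elliptic surfaces of degree $(4d,6d-1)$ are ordered by height, $100\%$ of them have at least $N$ fibres of Selmer rank $0$ and at least $N$ fibres of Selmer rank $1$.
\end{theorem}

A general surface of this degree has $12d$ nodal geometric fibres and no other singular ones. It is a K3 surface if $d=2$, and has Kodaira dimension one if $d\geq3$. Since a zero of $B$ can be moved to infinity over $\overline\Q$, these surfaces dominate the whole moduli space of elliptic surfaces over ${\mathbb P}^1$ with a section and with $\chi({\mathcal O})=d$.

The proof gives a positive proportion of the fibres, and works in nearly all degrees. Call $(a,b)$ {\it admissible} unless it has one of the forms
$$(4d,6d),\qquad(4d-1,6d),\qquad(4d,6d-2).$$
For example, $(n,n)$ is admissible for all $n\neq4$. Let $\Q_T$ be the set of fractions $c/s$ with $|c|\leq T$ and $1\leq s\leq T$, so that $\#\Q_T\asymp T^2$. We say that a set $\G$ of elliptic curves is {\it abundant} in degree $(a,b)$ if the following holds. For every $\epsilon>0$ there is a $\delta>0$ such that, for each sufficiently large $T$, the surfaces having fewer than $\delta\,\#\Q_T$ fibres in $\G$ over $\Q_T$ have upper density at most $\epsilon$.

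\begin{theorem}\label{general}
In every admissible degree, the curves of Selmer rank $0$ are abundant, and so are the curves of Selmer rank $1$.
\end{theorem}

Theorem~\ref{main} follows by taking $T$ large and then letting $\epsilon\to0$. After any prescribed quadratic extension, no degree has to be excluded. Write $E^u$ for the quadratic twist of $E$ by $u$.

\begin{theorem}\label{quad}
Let $u\in\Q^\times$ be a nonsquare. In every degree $(a,b)$, the curves $E$ satisfying $r(E)+r(E^u)=1$ are abundant.
\end{theorem}

The involution $(A,B)\mapsto(A,-B)$ preserves height and twists every fibre by $-1$. The case $u=-1$ therefore gives:

\begin{corollary}
For all $a,b,N\geq1$ and $i\in\{0,1\}$, the surfaces of degree $(a,b)$ having at least $N$ fibres of Selmer rank $i$ have lower density at least $1/2$.
\end{corollary}

These statements are unconditional, and a fibre of Selmer rank $0$ has finitely many rational points. To obtain points from Selmer rank $1$ one needs a converse theorem. The preprint \cite{OAI} states the following {\it $2$-converse theorem}: if $E/\Q$ has $r(E)\leq1$, then its analytic and Mordell--Weil ranks equal $r(E)$, and its Tate--Shafarevich group is finite. We use it only in the next corollary.

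\begin{corollary}
Grant the $2$-converse theorem, and fix $N$.
\begin{itemize}
\item[{\rm(a)}] In every admissible degree, $100\%$ of surfaces have at least $N$ fibres of algebraic and analytic rank $0$, and at least $N$ of algebraic and analytic rank $1$. In particular, the Zariski closure of $X_F(\Q)$ contains at least $N$ fibres.
\item[{\rm(b)}] In every degree, and for every quadratic field $K$, $100\%$ of surfaces have at least $N$ fibres of rank exactly $1$ over $K$.
\end{itemize}
\end{corollary}

We do not prove the conjecture of \cite{BS4} on $n$-Selmer averages for any new $n$, nor the conjecture that half of all elliptic curves have rank $0$ and half have rank $1$. Also, the height of the surface tends to infinity before $T$ does. We therefore obtain arbitrarily many fibres of each rank on almost all surfaces, but not infinitely many on any one surface.

For a single surface, Helfgott \cite{He} determined the average root number of the fibres, subject in general to the Chowla and squarefree conjectures. Salgado \cite{Sa} produced fibres of larger rank on rational elliptic surfaces by geometric means. Random isotrivial surfaces have been studied by Diao \cite{Di} (root numbers) and Bortolussi \cite{Bo} (Selmer ranks). The surfaces here are not isotrivial, and their fibres typically have no rational torsion or isogeny. The idea of exploiting the independence of two values of a random polynomial comes from Skorobogatov--Sofos \cite{SS} and Browning--Sofos--Ter\"av\"ainen \cite{BST}. The idea of pairing a curve with a twist of opposite root number is due to Wong \cite{Wo}, and was combined with Selmer averages in \cite{BS3,BS5}.

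The main difficulty is that root numbers are not known to be equidistributed. The fibres of a given surface may lie in a small $2$-adic or real region, and the Selmer averages alone would allow all curves in that region to have the same root number. We get around this by finding, for surfaces in any small adelic box, two sets of fibres whose {\it distributions} are quadratic twists of one another. In degree $(4d,6d-1)$, the fibre at infinity has $j=1728$ and is its own twist by $-1$. The fibres over $t$ and $-t$ then serve, provided that $t$ is close to infinity at the places defining the box. In the other admissible degrees we twist by large primes placed in the denominator of $t$. In both cases, one auxiliary prime with reduction type $I_0$ or $I_2$ makes the two root numbers differ half of the time. When they differ, the bound $7$ for the average size of the $4$-Selmer group forces the two Selmer ranks to be $0$ and $1$ with probability at least $2/5$.

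In Section~2 we turn this last assertion into an inequality between functions on the adelic plane. In Section~3 we show that a set which is not abundant is avoided by the fibres of a set of adelic surfaces of positive measure. In Section~4 we construct the pairs of distributions and prove Theorems~\ref{general} and~\ref{quad}.

\section{Selmer ranks of elliptic curves in adelic boxes}

For a pair of scalars $x=(A,B)$, put $\Delta(x):=4A^3+27B^2$ and $u\cdot x:=(u^2A,u^3B)$. If $\Delta(x)\neq0$, let $E_x$ be the corresponding elliptic curve, so that $E_{u\cdot x}=E_x^u$. We regard a set of elliptic curves as a subset of $\Q^2$.

Let $\A$ be the ring of adeles of $\Q$ with its standard measure. A {\it box} in $\A^2$ is the product of a bounded real rectangle and a coset of a compact open subgroup of $\A_f^2$. The maps $x\mapsto u\cdot x$, for $u\in\Q^\times$, take boxes to boxes and preserve measure. Let $\iota_H:\Q^2\to\A^2$ be the diagonal embedding followed by $x\mapsto H^{-1}\cdot x$ at the real place only. A box $\B$ contains $(\Vol(\B)+o(1))H^5$ points of $\iota_H(\Q^2)$.

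A {\it limit density} of $\G\subset\Q^2$ is a measurable function $\theta:\A^2\to[0,1]$ such that, along some sequence $H\to\infty$,
$$H^{-5}\sum_{x\in\G}\psi(\iota_H(x))\longrightarrow\int\psi\,\theta\qquad\mbox{for all }\psi\in C_c(\A^2).$$
By weak compactness, every sequence $H\to\infty$ has a subsequence along which a limit density exists.

\subsection{The average size of the $4$-Selmer group in a box}

By \cite[Theorems 1 and 2]{BS4}, the $4$-Selmer group $S_4(E)$ has average size $7$ in every family defined by finitely many congruence conditions, when curves are ordered by height. We need to impose a condition at the real place as well.

\begin{proposition}\label{selmer}
Let $\B$ be a box. The sum of $\#S_4(E_x)$ over all $x\in\Q^2$ with $\iota_H(x)\in\B$, $\Delta(x)\neq0$ and $E_x(\Q)[2]=0$ is at most $(7\,\Vol(\B)+o(1))H^5$.
\end{proposition}

\begin{proof}
After acting by a square, we may assume that $\B\subset\R^2\times\widehat\Z^2$. Write $x=n^2\cdot x'$ with $x'$ integral and $n$ maximal. By \cite[Theorem 1]{BS4}, the terms with $n>Y$ contribute $O(H^5/Y^9)$. It thus suffices to bound by $7$ the average over minimal pairs $(A,B)$ that lie in given residue classes and have $(A/H^2,B/H^3)$ in a given rectangle.

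This requires one change in the proof of \cite[Theorem 2]{BS4}. There, the elements of order $4$ are counted as weighted lattice points in regions ${\mathcal F}\cdot R^{(i)}(X)$. The set $R^{(i)}(X)$ has one point for each real pair of invariants with height less than $X$ and a given sign of discriminant. Take $X\asymp H^6$, and replace $R^{(i)}(X)$ by the subset whose invariants lie in our dilated rectangle. The estimates in \cite[\S\S3.2, 3.5, 3.6]{BS4} for the points that are discarded are upper bounds, so they remain true. The subset is semialgebraic of bounded complexity, so Davenport's lemma still applies. By the change of variables in \cite[\S3.3]{BS4}, the resulting volume is the same constant as before times the area of the set of invariants. That area cancels in \cite[\S4.2]{BS4}, leaving the average $4$. The same change in \cite{BS2} gives the average $3$ for $\#S_2(E)$, which counts the remaining elements of $S_4(E)$ when $E(\Q)[2]=0$.
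\end{proof}

\subsection{The change of root number under a twist}

Let $w$ and $w_v$ denote global and local root numbers. For $u\in\Q^\times$ and $x\in\Q_v^2$ with $\Delta(x)\neq0$, put
$$\varepsilon_{u,v}(x):=w_v(E_x)\,w_v(E_{u\cdot x})\,(\Delta(x),u)_v,$$
where the last factor is the Hilbert symbol. This function is locally constant, by the formulas for $w_v$ in \cite{Ro,Ha}.

Suppose that $p\geq5$, that $u$ is a $p$-adic unit, and that $x\in\Z_p^2$. If $p\nmid\Delta(x)$, all three factors are $1$. If $p\mid\Delta(x)$ and $p\nmid A$, the reduction is multiplicative, and twisting multiplies $w_p$ by $(\frac up)$. Hence
\begin{equation}\label{local}
\varepsilon_{u,p}(x)=1\ \mbox{ if }v_p(\Delta(x))\leq1,\qquad
\varepsilon_{u,p}(x)=\Bigl(\frac up\Bigr)\ \mbox{ if }v_p(\Delta(x))=2,\ p\nmid A.
\end{equation}
The condition $p^2\mid\Delta(x)$ has measure $O(p^{-2})$, so $\varepsilon_u:=\prod_v\varepsilon_{u,v}$ is defined almost everywhere on $\A^2$.

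\begin{lemma}\label{sign}
The set $\{x\in\Q^2:r(E_x)+r(E_{u\cdot x})\mbox{ is odd}\}$ has the indicator function of $\{\varepsilon_u=-1\}$ as its only limit density.
\end{lemma}

\begin{proof}
We have $(-1)^{r(E)}=w(E)$ for all $E/\Q$ by \cite{Mo,DD}. By Hilbert reciprocity, the set in question consists of the rational $x$ with $\varepsilon_u(x)=-1$. Fix a box and a large $Y$. The product of the $\varepsilon_{u,v}$ over $v=\infty$ and $v\leq Y$ is continuous almost everywhere, so its average over rational points tends to its mean on the box. By (\ref{local}), it agrees with $\varepsilon_u$ unless $p^2\mid\Delta(x)$ for some $p>Y$. As $Y\to\infty$, the measure of this exceptional set tends to $0$.Its upper density among rational points also tends to $0$. Indeed, after rescaling as in Proposition~\ref{selmer}, it is enough to consider minimal pairs. For these, \cite[Theorem 3.17]{BS2} says that the conditions $p^2\nmid\Delta$, $p>Y$, have density equal to the product of their local densities.
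\end{proof}

\begin{proposition}\label{pointwise}
Let $u\in\Q^\times$.
\begin{itemize}
\item[{\rm(a)}] If $\theta$ is a limit density of $\{E:r(E)+r(E^u)=1\}$, then $\theta(x)\geq2/5$ for almost all $x$ with $\varepsilon_u(x)=-1$.
\item[{\rm(b)}] If $i\in\{0,1\}$ and $\theta$ is a limit density of $\{E:r(E)=i\}$, then $\theta(x)+\theta(u\cdot x)\geq2/5$ for almost all $x$ with $\varepsilon_u(x)=-1$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $\#S_4(E)\geq4^{r(E)}$. If $r(E)+r(E^u)$ is odd and exceeds $1$, then $4^{r(E)}+4^{r(E^u)}\geq20$. Thus, for every $E$,
$$15\cdot{\bf 1}_{r(E)+r(E^u)=1}\ \geq\ 20\cdot{\bf 1}_{r(E)+r(E^u)\ {\rm odd}}-\#S_4(E)-\#S_4(E^u).$$
Sum this over a box $\B$, omitting the curves with rational $2$-torsion, which have density $0$. Lemma~\ref{sign}, and Proposition~\ref{selmer} for $\B$ and $u\cdot\B$, give
$$15\int_\B\theta\ \geq\ \int_\B\bigl(20\cdot{\bf 1}_{\varepsilon_u=-1}-14\bigr).$$
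As $\B$ is arbitrary, (a) follows. If $r(E)+r(E^u)=1$, then one of $E$ and $E^u$ has Selmer rank $i$. So (b) follows from (a) on passing to a subsequence along which both limit densities exist.
\end{proof}

\section{Sets of curves that are not abundant}

Let $V$ be the affine space of pairs of polynomials of degrees at most $a$ and $b$. Let $\Omega:=[-1,1]^{a+b+2}\times V(\widehat\Z)$, with its natural probability measure $dF$. Define $\iota_H$ on $V(\Q)$ coefficient by coefficient, so that it commutes with evaluation $F\mapsto F(t)$. Write $\E_H$ for the average over all $F\in V(\Z)$ with $H(F)\leq H$. The points $\iota_H(F)$ equidistribute in $\Omega$, and the $F$ that do not define surfaces of degree $(a,b)$ have density $0$.

This section is devoted to the following result, which applies to an arbitrary set of curves.

\begin{proposition}\label{transfer}
Suppose that $\G$ is not abundant. Then there are a set $Z\subset\Omega$ of positive measure, numbers $T_j\to\infty$, and limit densities $\theta_j$ of $\G$ such that
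\begin{equation}\label{avoid}
\frac1{\#\Q_{T_j}}\sum_{t\in\Q_{T_j}}\int_Z\theta_j(F(t))\,dF\longrightarrow0.
\end{equation}
\end{proposition}

\subsection{Pairs of fibres}

\begin{lemma}\label{pairs}
Let $\theta$ be the limit density of $\G$ along a sequence $H\to\infty$. Let $h\in\{1,2\}$, let $t_1,\ldots,t_h\in\Q$ be distinct, and let $\psi$ be continuous on $\Omega$. Then, along that sequence,
$$\E_H\Bigl[\psi(\iota_H(F))\prod_{i=1}^h{\bf 1}_\G(F(t_i))\Bigr]\longrightarrow\int_\Omega\psi(F)\prod_{i=1}^h\theta(F(t_i))\,dF.$$
\end{lemma}

\begin{proof}
By approximation, we may take $\psi$ to be the product of a continuous function supported inside the real cube and the indicator function of a residue class. Since $a,b\geq1$, the linear map $L:F\mapsto(F(t_i))_i$ from $V(\Q)$ to $\Q^{2h}$ is surjective. So $L_*(\psi\,dF)$ has a continuous, compactly supported density $\rho$ on $\A^{2h}$.

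Each nonempty fibre of $L$ in the residue class is a translate of a fixed lattice. Its contribution to $\E_H[\psi]$ is therefore a Riemann sum. Thus the contribution from above $y\in\Q^{2h}$ is $H^{-5h}(\rho(\iota_H(y))+o(1))$, uniformly in $y$, and only $O(H^{5h})$ values of $y$ occur. Now approximate $\rho$ uniformly by finite sums of products of functions in $C_c(\A^2)$, and apply the definition of $\theta$ in each factor.
\end{proof}

\subsection{Averaging over the base}

Different values of $T$ may require different sequences of heights. The next lemma allows us to compare them.

\begin{lemma}\label{compact}
Let $f_j:\Omega\to[-1,1]$ tend weakly to $0$ in $L^2(\Omega)$, and let $T_j\to\infty$. Then, for any measurable functions $\theta_j:\A^2\to[0,1]$,
$$\frac1{\#\Q_{T_j}}\sum_{t\in\Q_{T_j}}\Bigl|\int_\Omega f_j(F)\,\theta_j(F(t))\,dF\Bigr|^2\longrightarrow0.$$
\end{lemma}

\begin{proof}
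Drop the index $j$, and extend $f$ by zero to $V(\R)\times V(\widehat\Z)$. Write $t=c/s$ in lowest terms. Let $L_t\subset V(\R)$ be the plane spanned by the two vectors
$$(c^a,c^{a-1}s,\ldots,s^a;\,0),\qquad(0;\,c^b,c^{b-1}s,\ldots,s^b).$$
Let $\pi_t$ be the product of the orthogonal projection onto $L_t$ and the surjection $V(\widehat\Z)\to\widehat\Z^2$ given by $F\mapsto(s^aA(t),s^bB(t))$. Let $Y_t$ be the group of characters of $V(\widehat\Z)$ that factor through this surjection.

The function $\theta(F(t))$ factors through $\pi_t$, and $\pi_t(\Omega)$ has bounded volume. By Cauchy--Schwarz and Plancherel, the term indexed by $t$ is
$$\ll\sum_{\chi\in Y_t}\int_{L_t}|\widehat f(\xi,\chi)|^2d\xi
\ \ll\ \sum_{\chi\in Y_t}\int_{V(\R)}\frac{|\widehat f(\xi,\chi)|^2}{1+\dist(\xi,L_t)}\,d\xi.$$
For the second estimate, write $f=fg$ with a fixed $g\in C_c^\infty(V(\R))$, which gives $|\widehat f|^2\ll|\widehat f|^2*|\widehat g|$.

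Suppose that $\chi\in Y_{c/s}\cap Y_{c'/s'}$ has order $n$. Comparing the first two or the last two coordinates of each vector above, one prime at a time, shows that $n\mid cs'-c's$. Hence the pairs $(c,s)$ with $\chi\in Y_{c/s}$ are primitive vectors in a single lattice of index $n$. They give $O(T^2/n+1)$ elements of $\Q_T$.

Next let $|\xi|\geq1$. The Veronese maps of degrees $a$ and $b$ are embeddings. So the $t$ with $\dist(\xi,L_t)\leq|\xi|^{1/2}$ lie in an arc of ${\mathbb P}^1(\R)$ of length $O(|\xi|^{-1/2})$. They form a proportion $O(|\xi|^{-1/2}+1/T)$ of $\Q_T$.

The average in the lemma is consequently
$$\ll\frac1T+\sum_\chi\int_{V(\R)}\frac{|\widehat f(\xi,\chi)|^2}{({\rm ord}(\chi)+|\xi|)^{1/2}}\,d\xi.$$
The range ${\rm ord}(\chi)+|\xi|>Y$ contributes $O(Y^{-1/2})$ by Plancherel. The complementary range is compact, and $\widehat f_j\to0$ pointwise and boundedly there.
\end{proof}

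\subsection{The proof of Proposition \ref{transfer}}

Let $G_T(F)$ be the proportion of $t\in\Q_T$ with $F(t)\in\G$. By hypothesis, there are $\epsilon>0$ and $T_j\to\infty$ such that the set $\{F:G_{T_j}(F)<1/j\}$ has upper density exceeding $\epsilon$. For each $j$, choose a sequence of heights along which $\G$ has a limit density $\theta_j$, and the indicator function of this set has a weak limit $\beta_j:\Omega\to[0,1]$ with $\int\beta_j\geq\epsilon$. Let $\Theta_j(F)$ be the average of $\theta_j(F(t))$ over $t\in\Q_{T_j}$.

For continuous $\psi$, expand the square below. Lemma~\ref{pairs} evaluates every term except the diagonal terms $t_1=t_2$, which we bound trivially. This gives
$$\limsup\ \E_H\bigl[(G_{T_j}-\psi\circ\iota_H)^2\bigr]\leq\|\Theta_j-\psi\|_2^2+1/\#\Q_{T_j}.$$
Applying Cauchy--Schwarz and letting $\psi\to\Theta_j$ in $L^2$, we obtain
$$\int\beta_j\Theta_j\leq1/j+(\#\Q_{T_j})^{-1/2}.$$
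Pass to a subsequence along which $\beta_j$ converges weakly to some $\beta$. Then $\int\beta\geq\epsilon$, and Lemma~\ref{compact}, with $f_j=\beta_j-\beta$, shows that $\int\beta\,\Theta_j\to0$. We may take $Z=\{\beta\geq\epsilon/2\}$. $\Box$

\section{The abundance of curves of Selmer rank $0$ and $1$}

Throughout this section, $Z$, $T_j$ and $\theta_j$ are as in Proposition~\ref{transfer}. For each set $\G$ in Theorems~\ref{general} and~\ref{quad}, we shall reach a contradiction.

Let $\eta>0$ be small in terms of $a$ and $b$. Since $Z$ has positive measure, there is a set $D\subset\Omega$ with $\Vol(D\setminus Z)\leq\eta\Vol(D)$ which is the product of real intervals and a residue class modulo some $M$. We may assume that $6\mid M$. Let $P$ be the uniform probability measure on $D$. We call two probability measures {\it $\eta$-close} if their integrals differ by at most $\eta$ on every measurable function with values in $[0,1]$.

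\subsection{Prescribing the distribution of a fibre}

On $D$, the coefficients of $t^a$ in $A$ and of $t^b$ in $B$ range over real intervals $I$ and $J$, and over classes $A_0$ and $B_0$ modulo $M$. For $\sigma=\pm1$ and $R>0$, let $\nu^\sigma$ be the uniform probability measure on
$$\bigl((\sigma R)^aI\times(\sigma R)^bJ\bigr)\times\prod_{p\mid M}\bigl((\sigma/M)^a(A_0+M\Z_p)\times(\sigma/M)^b(B_0+M\Z_p)\bigr).$$
Suppose that $t\in\Q$ satisfies
\begin{equation}\label{near}
\sigma t\in[R,R+1],\qquad t\in\sigma/M+\Z_p\ \mbox{ for all }p\mid M.
\end{equation}
At the primes dividing $M$, the distribution of $F(t)$ under $P$ is then exactly the one just displayed. At the real place, $A(t)/(\sigma R)^a$ is $1+O(1/R)$ times the leading coefficient of $A$, plus an independent term of size $O(1/R)$, and similarly for $B$. We may therefore fix $R$ so large that, whenever (\ref{near}) holds, the distribution of $F(t)$ at these places is $\eta$-close to $\nu^\sigma$.

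A {\it local condition} at a prime $p\nmid M$ is a pair $(C_p,\lambda_p)$ of the following kind. The set $C_p$ is either $\Z_p$ or $p^{-m}\Z_p^\times$ with $m\geq1$. For each $t\in C_p$, the value $F(t)$ is then uniformly distributed on $\Z_p^2$ or on $p^{-am}\Z_p\times p^{-bm}\Z_p$, respectively. The second entry $\lambda_p$ is a probability measure having a locally constant density $h_p$ with respect to this uniform measure. The {\it weight} of the condition is
$$\mu_p(F):=\frac1{\Vol(C_p)}\int_{C_p}h_p(F(t))\,dt,\qquad F\in V(\Z_p).$$
It has mean $1$.

A {\it test} consists of a sign $\sigma$ and local conditions at a finite set $\Sigma$ of primes not dividing $M$. Its weight is $\mu:=\prod_{p\in\Sigma}\mu_p$. For each positive integer $s$ prime to $M$ and $\Sigma$, it determines an absolutely continuous probability measure on $\A^2$:
$$\lambda(s):=\nu^\sigma\times\prod_{p\in\Sigma}\lambda_p\times\prod_{p\notin\Sigma,\ p\nmid M}{\rm Unif}(s^{-a}\Z_p\times s^{-b}\Z_p).$$

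\begin{lemma}\label{test}
Given finitely many tests, there are integers $s_j$ such that each of the tests satisfies
$$\limsup_{j\to\infty}\int\theta_j\,d\lambda(s_j)\leq\eta+\int_{D\setminus Z}\mu\,dP.$$
\end{lemma}

\begin{proof}
Consider one test, and put $h:=\prod_{p\in\Sigma}h_p$. Let $\T_s$ be the set of $t\in\Q$ that satisfy (\ref{near}), lie in $C_p$ for all $p\in\Sigma$, and have denominator exactly $s$ away from $M$ and $\Sigma$. For $t\in\T_s$, the image of the measure $h(F(t))\,dP$ under $F\mapsto F(t)$ is $\eta$-close to $\lambda(s)$.

By M\"obius inversion, a fixed compact open subset $C$ of $\prod_{p\in\Sigma}C_p$ contains $\Vol(C)\varphi(s)+O(2^{\omega(s)})$ elements of $\T_s$. Hence the average of $h(F(t))$ over $\T_s$ tends to $\mu(F)$ as $s\to\infty$, uniformly in $F$. Splitting $D$ into $D\setminus Z$ and $D\cap Z$, we get
$$\int\theta_j\,d\lambda(s)\leq\eta+\int_{D\setminus Z}\mu\,dP+o_{s\to\infty}(1)+\frac{\max h}{\Vol(D)}\cdot\frac1{\#\T_s}\sum_{t\in\T_s}\int_Z\theta_j(F(t))\,dF.$$

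Let $\kappa>0$ be a small constant. Let $s$ run over the integers in $[\kappa T_j,2\kappa T_j]$ that are prime to $M$ and to all primes occurring in the given tests. For each test, the sets $\T_s$ are disjoint subsets of $\Q_{T_j}$, and $\#\T_s\asymp\varphi(s)$. Also $\sum_s\varphi(s)\gg T_j^2$. By (\ref{avoid}), the $\varphi(s)$-weighted average of the last term above tends to $0$. Choose $s_j$ to minimize the sum of these last terms over the tests.
\end{proof}

\subsection{Computation of $p$-adic weights}

The conditions we shall impose hold for very few fibres. What matters is that they can be met on many surfaces, and this is measured by the $L^2$-norm of the weight. For $p\geq5$, put
$$U_0:=\{x\in\Z_p^2:p\nmid\Delta(x)\},\qquad U_2:=\{x\in\Z_p^2:v_p(\Delta(x))=2,\ p\nmid A\}.$$
The {\it parity condition} at $p$ is given by $C_p=\Z_p$ and $\lambda_p=\frac12({\rm Unif}(U_0)+{\rm Unif}(U_2))$.

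\begin{lemma}\label{weights}
Let $p\geq5$.
\begin{itemize}
\item[{\rm(a)}] The parity condition has $\|\mu_p\|_2^2\leq5$.
\item[{\rm(b)}] Let $C_p=\Z_p$, and let $\lambda_p$ be uniform on $p^e\Z_p\times p^f\Z_p$, where $\min(e,f)\in\{0,1\}$. Then $\|\mu_p\|_2^2\leq(\max(e,f)+1)\,p^{\min(e,f)}$.
\item[{\rm(c)}] Let $C_p=p^{-1}\Z_p^\times$, and let $\lambda_p$ be uniform on $p^{e-a}\Z_p\times p^{f-b}\Z_p$, where $\min(e,f)=0$. Then $\|\mu_p\|_2^2\leq2(\max(e,f)+1)\,p$.
\end{itemize}
\end{lemma}

\begin{proof}
For distinct $t,t'\in\Z_p$, the vectors $x=F(t)$ and $y=(F(t')-F(t))/(t'-t)$ are independent and uniform on $\Z_p^2$. So if $C_p=\Z_p$ and $\lambda_p={\rm Unif}(U)$, then
\begin{equation}\label{norm}
\|\mu_p\|_2^2=\frac1{\Vol(U)}\sum_{i\geq0}{\rm Prob}\bigl(v_p(t-t')=i\bigr)\,{\rm Prob}(x+p^iy\in U\mid x\in U).
\end{equation}

The curve $\Delta=0$ has $p-1$ points modulo $p$ with $A\neq0$, all smooth. Hence $\Vol(U_2)=(1-1/p)^2p^{-2}$, and for $U=U_2$ the conditional probability with $i=1$ is at most $1/p$. The terms $i=0$, $i=1$ and $i\geq2$ of (\ref{norm}) contribute at most $1$, $25/16$ and $25/16$. For $U=U_0$, the weight is everywhere at most $1/\Vol(U_0)\leq5/4$. This proves (a).

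For (b), suppose that $e\geq f$ and $e\geq1$; the case $e=f=0$ is trivial, and the case $f>e$ is symmetric. The term $i=0$ contributes at most $1$. Each term with $0<i<e$ contributes at most $p^f$, and so does the whole range $i\geq e$.

For (c), suppose similarly that $e\geq1$ and $f=0$. Write $t=1/(p\tau)$ with $\tau\in\Z_p^\times$. The condition on $F(t)$ is that $p^e\mid A^*(p\tau)$, where $A^*(z):=z^aA(1/z)$. The argument for (\ref{norm}) now gives
$$\|\mu_p\|_2^2=p^e\sum_{i\geq0}{\rm Prob}\bigl(v_p(\tau-\tau')=i\bigr)\min(1,p^{i+1-e}).$$
Since ${\rm Prob}(v_p(\tau-\tau')\geq i)\leq2p^{-i}$, this is at most $2ep$.
\end{proof}

If $u$ is a $p$-adic unit, the measure $\lambda_p$ of the parity condition is invariant under $x\mapsto u\cdot x$. If moreover $(\frac up)=-1$, then (\ref{local}) shows that $\varepsilon_{u,p}$ takes each sign with probability $1/2$. Since $\lambda(s)$ is a product measure, every test containing the parity condition at such a prime satisfies
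\begin{equation}\label{half}
\lambda(s)\{\varepsilon_u=-1\}=1/2.
\end{equation}

\subsection{The proofs of Theorems \ref{quad} and \ref{main}}\label{easy}

Suppose that the set in Theorem~\ref{quad} is not abundant. Choose a prime $p\nmid M$ with $(\frac up)=-1$, and take the test with $\sigma=1$ consisting of the parity condition at $p$. By (\ref{half}) and Proposition~\ref{pointwise}(a), we have $\int\theta_j\,d\lambda(s)\geq1/5$ for all $j$ and $s$. Lemmas~\ref{test} and~\ref{weights}(a), with Cauchy--Schwarz, then give $1/5\leq\eta+\sqrt{5\eta}$. This is false for small $\eta$, and Theorem~\ref{quad} follows.

Next let $a$ be even and $b$ odd, let $i\in\{0,1\}$, and suppose that $\{E:r(E)=i\}$ is not abundant. Choose $p\equiv3\pmod4$ with $p\nmid M$. Let $\lambda(s)$ and $\lambda'(s)$ come from the two tests that consist of the parity condition at $p$ and have signs $\sigma=1$ and $\sigma=-1$. The map $x\mapsto(-1)\cdot x$ changes the sign of the second coordinate only. It therefore carries $\nu^{+1}$ to $\nu^{-1}$, and $\lambda(s)$ to $\lambda'(s)$. By (\ref{half}) and Proposition~\ref{pointwise}(b),
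$$\int\theta_j\,d\lambda(s)+\int\theta_j\,d\lambda'(s)\geq1/5.$$
Lemma~\ref{test} now gives $1/5\leq2\eta+2\sqrt{5\eta}$, a contradiction. This proves Theorem~\ref{general} for $a$ even and $b$ odd, and hence Theorem~\ref{main}.

\subsection{The proof of Theorem \ref{general} in the remaining degrees}

\begin{lemma}\label{degrees}
Let $(a,b)$ be admissible and not of the form $(4d,6d-1)$. Then there are positive integers $m$ and $k$, with $k$ odd, such that $e:=2k-am$ and $f:=3k-bm$ satisfy one of the following:
$${\rm(i)}\ \ m=1\mbox{ and }ef\leq0;\qquad\qquad{\rm(ii)}\ \ \min(e,f)\in\{0,1\}.$$
\end{lemma}

\begin{proof}
If the closed interval with endpoints $a/2$ and $b/3$ contains an odd integer $k$, then (i) holds. Otherwise $a=4d+a'$ and $b=6d+b'$, with $d\geq0$, $|a'|\leq1$ and $|b'|\leq2$. Condition (ii) then holds in the following cases.
\begin{center}
\begin{tabular}{|c|c|c|}\hline
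Case&$(m,k)$&$(e,f)$\\ \hline
$a'=1$ or $b'=2$&$(1,\,2d+1)$&$(2-a',\,3-b')$\\
$b'=1$&$(2,\,4d+1)$&$(2-2a',\,1)$\\
$a'=-1$ and $b'<0$&$(3,\,6d-1)$&$(1,\,-3-3b')$\\ \hline
\end{tabular}
\end{center}
The pairs $(a',b')$ not covered are $(0,0)$, $(-1,0)$, $(0,-2)$ and $(0,-1)$, all of which were excluded.
\end{proof}

Fix $m,k,e,f$ as in the lemma, and suppose that $\{E:r(E)=i\}$ is not abundant. Below, implied constants depend only on $a$ and $b$. Write $e^+:=\max(e,0)$. For a prime $q\nmid M$, put $W_q:=q^{e^+}\Z_q\times q^{f^+}\Z_q$, and consider the two local conditions
\begin{equation}\label{atq}
\bigl(q^{-m}\Z_q^\times,\ {\rm Unif}(q^{-k}\cdot W_q)\bigr),\qquad\bigl(\Z_q,\ {\rm Unif}(W_q)\bigr).
\end{equation}
Here $q^{-k}\cdot W_q=q^{(-e)^+-am}\Z_q\times q^{(-f)^+-bm}\Z_q$. The first condition falls under Lemma~\ref{weights}(c) in case (i), and has weight $1$ in case (ii). The second falls under Lemma~\ref{weights}(b). So both have $\|\mu_q\|_2^2\ll q$.

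These two conditions differ by the twist $q^k$. Twisting by $q^k$ also changes the size of a curve at the real place, and we use a second prime to undo this. Put $k_0:=\max(3a,2b)$. The integers $2k_0-6a$ and $3k_0-6b$ are nonnegative, and one of them is $0$. For a prime $\ell\nmid M$, put $W'_\ell:=\ell^{2k_0-6a}\Z_\ell\times\ell^{3k_0-6b}\Z_\ell$, and consider
\begin{equation}\label{atl}
\bigl(\Z_\ell,\ {\rm Unif}(W'_\ell)\bigr),\qquad\bigl(\ell^{-6}\Z_\ell^\times,\ {\rm Unif}(\ell^{-k_0}\cdot W'_\ell)\bigr).
\end{equation}
The first condition has $\|\mu_\ell\|_2\ll1$ by Lemma~\ref{weights}(b), and the second has weight $1$.

Fix a prime $p_0\nmid M$. By the prime number theorem in arithmetic progressions, to each large prime $q\equiv1\pmod{Mp_0}$ we can attach a prime $\ell=\ell(q)$, with $\ell\equiv1\pmod M$ and $\ell\equiv-1\pmod{p_0}$, in such a way that
$$u_q:=q^k\ell^{-k_0}\longrightarrow1\quad\mbox{in }\R\mbox{ as }q\to\infty.$$
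Since $u_q\equiv1\pmod M$, the measure $u_q\cdot\nu^{+1}$ is $\eta$-close to $\nu^{+1}$ for all large $q$. Choose a finite set $Q$ of such large $q$ with $L:=\sum_{q\in Q}1/q\geq1$. As $k$ is odd, $u_q$ is not a square. For each $q\in Q$ we may thus choose a prime $p(q)$, larger than $M$ and all the primes chosen before this step, modulo which $u_q$ is a nonresidue.

We attach two tests to each $q\in Q$. Both have $\sigma=1$ and the parity condition at $p(q)$. The first test uses the first conditions in (\ref{atq}) and (\ref{atl}), and the second test uses the second conditions. Denote their measures by $\lambda^q_1(s),\lambda^q_2(s)$ and their weights by $\mu^q_1,\mu^q_2$.

At every finite place, $u_q$ carries $\lambda_1^q(s)$ exactly to $\lambda_2^q(s)$. Hence $u_q\cdot\lambda_1^q(s)$ is $\eta$-close to $\lambda_2^q(s)$. By (\ref{half}) and Proposition~\ref{pointwise}(b),
$$\frac15\leq\int\theta_j\,d\lambda^q_1(s)+\int\theta_j\,d\lambda^q_2(s)+\eta.$$
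Lemma~\ref{test} therefore yields, for every $q\in Q$,
\begin{equation}\label{last}
\frac15\leq3\eta+\int_{D\setminus Z}(\mu^q_1+\mu^q_2)\,dP.
\end{equation}

A single weight $\mu^q_n$, where $n\in\{1,2\}$, may be concentrated on a small set, so we average over $q$. The components of $F$ at the primes not dividing $M$ are independent under $P$, and so $\int(\mu_n^q)^2dP\ll q$. None of the primes $\ell(q)$ and $p(q)$ lies in $Q$. For distinct $q,q'\in Q$, the factors at $q$ and $q'$ in $\mu_n^q\mu_n^{q'}$ thus integrate to $1$. Cauchy--Schwarz on the other factors gives $\int\mu_n^q\mu_n^{q'}dP\ll1$. It follows that
$$\int\Bigl(\frac1L\sum_{q\in Q}\frac{\mu_n^q}q\Bigr)^2dP\ll1+\frac1L\ll1.$$
Average (\ref{last}) with the weights $1/(Lq)$, and apply Cauchy--Schwarz together with $P(D\setminus Z)\leq\eta$. We obtain
$$1/5\leq3\eta+O(\sqrt\eta).$$
The implied constant depends only on $a$ and $b$, so this is impossible for small $\eta$. Theorem~\ref{general} is proved. $\Box$

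\vspace{.1in}
In the three excluded families of degrees, the missing ingredient is information about root numbers. Suppose that root numbers are equidistributed in every box. Then Proposition~\ref{selmer} gives $\theta\geq1/5$ almost everywhere, for every limit density $\theta$ of the curves of Selmer rank $0$ or of those of Selmer rank $1$. Proposition~\ref{transfer} would then give Theorem~\ref{general} in all degrees.

\end{document}
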